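\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\D{\mathbb D}\def\E{\mathbb E}
\def\g{\mathfrak g}\def\fs{\mathfrak s}\def\fr{\mathfrak r}\def\fa{\mathfrak a}
\def\LL{\mathcal L}\def\V{\mathcal V}\def\CC{\mathcal C}\def\EE{\mathcal E}
\def\Am{\mathcal A}\def\Sch{\mathcal S}
\def\ve{\varepsilon}\def\vt{\vartheta}
\def\bz{\mathbf z}\def\bj{\mathbf j}\def\bk{\mathbf k}\def\bT{\mathbf T}\def\be{\mathbf e}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Failure of Benedicks' theorem for Schr\"odinger equations]
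{Failure of Benedicks' theorem for Schr\"odinger equations on 2-step nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL$ be a sub-Laplacian on a non-abelian stratified Lie group $G$ of step 2. It is shown that for every finite set of times and every $\ve>0$ the equation $\partial_tw=i\LL w$ has a non-zero $L^2$-solution which, at each of these times, vanishes outside a set of measure less than $\ve$. Thus the uncertainty principle of Benedicks and Amrein--Berthier fails on all of these groups, whereas that of Hardy holds by a theorem of Ludwig and M\"uller. On many groups, including those of H-type with centre of dimension at least 2, one can even prescribe arbitrary Schwartz functions as the values of a single solution at the given times, outside a set of measure $\ve$. The proof is based on travelling wave packets, on matrix-valued Riesz products and on an iteration in $L^{1/2}$ of the kind used to construct inner functions in the ball.
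\end{abstract}
\maketitle

\section{Introduction}

Ludwig and M\"uller \cite{LM}, extending work of Ben Sa\"id, Thangavelu and Dogga \cite{BTD}, proved that a solution of the Schr\"odinger equation on a step two nilpotent Lie group cannot have too much Gaussian decay at two different times (see Theorem \ref{LMthm}). This is Hardy's uncertainty principle, with the Euclidean constant. A second basic form of the uncertainty principle, due to Benedicks and to Amrein and Berthier, measures localization by the size of the support. Jaming and Ghosh \cite{JG} recently obtained a version of it on the Heisenberg group for supports contained in cylinders (see Theorem \ref{JGthm}). They point out that general sets of finite measure are not covered.

We shall prove that for general sets of finite measure the principle is false. It fails for every sub-Laplacian on every stratified group of step two, for sets of arbitrarily small measure, and with any finite number of times in place of two.

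\subsection{The uncertainty principle for supports}
We say that $f$ is \emph{supported in} a set $\Omega$ if $f=0$ a.e.\ outside $\Omega$. The classical result \cite{AB}, \cite{Be} reads as follows.

\begin{theorem}\label{Ben}
If $f\in L^2(\R^n)$ and $\hat f$ are both supported in sets of finite measure, then $f=0$.
\end{theorem}

\begin{remark}\label{dyn}
For $T\ne0$ we have $|e^{iT\Delta}f(x)|=c_T|\hat g(x/2T)|$, where $g(x)=e^{i|x|^2/4T}f(x)$. So Theorem \ref{Ben} says that a solution of $\partial_tw=i\Delta w$ vanishes if it is supported in sets of finite measure at two different times.
\end{remark}

This dynamical statement has been extended to other Hamiltonians on $\R^n$ in \cite{DF}. Analogues of Theorem \ref{Ben} for the group Fourier transform can be found in \cite{AL} and \cite{NR}. For the sub-Laplacian $\LL$ of the Heisenberg group $\mathbb H_n=\R^{2n}\times\R$, the following is proved in \cite{JG}.

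\begin{theorem}\label{JGthm}
Let $\Omega_0,\Omega_1\subset\R^{2n}$ have finite measure and let $T>0$. If $f\in L^2(\mathbb H_n)$ is supported in $\Omega_0\times\R$ and $e^{iT\LL}f$ in $\Omega_1\times\R$, then $f=0$.
\end{theorem}

\subsection{Groups of step two}
Let $\g=\g_1\oplus\g_2$ be a real Lie algebra with $[\g_1,\g_1]=\g_2\ne\{0\}$ and $[\g,\g_2]=\{0\}$. The associated group is $G=\g_1\times\g_2$ with the product
$$(x,u)(x',u')=(x+x',u+u'+\tfrac12[x,x']),$$
and Lebesgue measure is a Haar measure. We fix a basis $V_1,\dots,V_m$ of $\g_1$, declare it orthonormal, and regard its elements as left-invariant vector fields. For a real symmetric matrix $A=(a_{jk})\neq0$ put
$$L_A=\sum_{j,k}a_{jk}V_jV_k,\qquad \LL=\sum_jV_j^2 .$$
By a \emph{solution} of $\partial_tw=iL_Aw$ we mean a function $w(t)=e^{itL_A}f$ with $f\in L^2(G)$. The main result of \cite{LM} is the following; for a version with potentials on groups of H-type see \cite{FJP}.

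\begin{theorem}\label{LMthm}
Let $a,b,\delta>0$, and let $w$ be a solution of $\partial_tw=iL_Aw$ such that
$$|w(0,(x,u))|\le Ce^{-\frac{|x|^2}{4a}-\delta|u|},\qquad |w(T,(x,u))|\le Ce^{-\frac{|x|^2}{4b}-\delta|u|}.$$
If $ab<\|A\|_{\rm op}^2T^2$, then $w=0$.
\end{theorem}

In particular, a non-zero solution cannot be continuous with compact support at two times. Our main result shows that this is due to the location of the supports, and not to their size. From now on $t_1,\dots,t_N$ are distinct real numbers, $N\ge2$.

\begin{theorem}\label{main}
For every $\ve>0$ there are an open set $\Omega\subset G$ with $|\Omega|<\ve$ and a solution $w\ne0$ of $\partial_tw=i\LL w$ such that $w(t_1),\dots,w(t_N)$ are continuous and vanish outside $\Omega$.
\end{theorem}

We obtain it from an interpolation theorem of Lusin type. For $v\in\g_2$ let $\tau_vf(x,u)=f(x,u-v)$.

\begin{theorem}\label{lusin}
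There are non-zero vectors $u_1,\dots,u_d\in\g_2$, depending only on $\LL$ and the times, such that the operator $D=(1-\tau_{u_1})\cdots(1-\tau_{u_d})$ has the following property. Given $f_1,\dots,f_N\in\Sch(G)$ and $\ve>0$, there are a solution $w$ of $\partial_tw=i\LL w$ and an open set $\Omega$ with $|\Omega|<\ve$ such that every $w(t_k)$ is continuous and
$$w(t_k)=Df_k\quad\text{on }G\setminus\Omega,\qquad k=1,\dots,N .$$
\end{theorem}

To deduce Theorem \ref{main}, take $f_2=\dots=f_N=0$ and $0\ne f_1\in C_c^\infty(G)$ with small support. Then $Df_1\ne0$, and so $w\ne0$ as soon as $|\Omega|<|\{Df_1\ne0\}|$.

On the Heisenberg group the operator $D$ cannot be omitted (Remark \ref{needD}), but on many other groups it can. For $\mu\in\g_2^*$ define the skew-symmetric map $J_\mu$ on $\g_1$ and the number $E(\mu)$ by
$$\langle J_\mu x,x'\rangle=\mu([x,x']),\qquad E(\mu)=\tfrac12\operatorname{tr}\sqrt{-J_\mu^2}.$$
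As in \cite{LM}, we call $\g$ an \emph{MW-algebra} if $J_\mu$ is invertible for some $\mu$.

\begin{theorem}\label{full}
Assume that $\g$ is MW and that there is a connected component of $\{\mu:\det J_\mu\ne0\}$ on which $E$ is not linear. Then Theorem \ref{lusin} holds with $D$ replaced by the identity.
\end{theorem}

Since $E$ is even and positive, the hypothesis holds whenever $\dim\g_2\ge2$ and $J_\mu$ is invertible for all $\mu\ne0$. This covers every group of H-type other than the Heisenberg groups.

The signature of $A$ plays no role in Theorem \ref{LMthm}, but it does here. Let us say that $L_A$ has the \emph{Benedicks property} if no non-zero solution of $\partial_tw=iL_Aw$ is supported in sets of finite measure at two different times.

\begin{corollary}\label{LA}
{\rm(a)} If $A$ is semi-definite, then $L_A$ has the Benedicks property if and only if the range of $A$ is an abelian subspace of $\g_1$.

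{\rm(b)} On $\mathbb H_1$, the operator $L_A$ has the Benedicks property if and only if $\det A\le0$.
\end{corollary}

The proof starts from the observation of Bahouri, G\'erard and Xu \cite{BGX} that on $\mathbb H_n$ there are solutions which travel along the centre without dispersion. These are used in \cite{JG} to rule out a quantitative form of Theorem \ref{JGthm}. Such a wave has one-sided spectrum in the central variable, so it is never supported in a set of finite measure. We superpose rapidly oscillating waves of many different speeds, in such a way that they cancel given data, at all $N$ times, on most of $G$. The progress is measured in $L^{1/2}$; the large values are set aside, and the procedure is repeated.

Iterations in $L^p$, $p<1$, of this kind go back to Aleksandrov's construction of inner functions \cite{Al}; see also Bourgain and Wolff \cite{BW}. For functions on $\R$ with support of finite measure and a thin spectrum, see \cite{NO}. Our argument uses that $\g_2$ is central, and we make no claim for groups of higher step.

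The letter $C$ stands for constants which need not be the same at each occurrence.

\section{Proof of Theorems \ref{lusin} and \ref{full}}

\subsection{Preliminaries}
The space
$$\V=\{(e^{it_1\LL}f,\dots,e^{it_N\LL}f):f\in L^2(G)\}$$
is closed in $L^2(G)^N$ and invariant under all $\tau_v$.

The number of distinct eigenvalues of $iJ_\mu$ is locally constant on a dense open set, and there the eigenvalues and eigenprojections are smooth. Hence every non-empty open cone in $\g_2^*$ contains an open cone $\CC\not\ni0$ on which there is a smooth orthonormal frame $X_1,Y_1,\dots,X_n,Y_n,K_1,\dots,K_\kappa$ of $\g_1$, homogeneous of degree $0$ in $\mu$, with
$$J_\mu X_a=b_aY_a,\qquad J_\mu Y_a=-b_aX_a,\qquad J_\mu K_a=0 .$$
Here $n\ge1$, the $b_a=b_a(\mu)>0$ are smooth, and $E=\sum b_a$. Define linear maps $R_\mu:\g_1\to\C^n$ and $K_\mu:\g_1\to\R^\kappa$ by
$$(R_\mu X)_a=\sqrt{b_a}\,(\langle X,X_a\rangle+i\langle X,Y_a\rangle),\qquad (K_\mu X)_a=\langle X,K_a\rangle .$$
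Then $R_{r^2\mu}=rR_\mu$, $K_{r^2\mu}=K_\mu$ and $\mu([X,X'])=\operatorname{Im}(\overline{R_\mu X}\cdot R_\mu X')$.

On functions of the form $e^{i\mu(U)}\varphi(X)$, $(X,U)\in G$, the operator $\LL$ acts as
$$\Delta+i\langle J_\mu X,\nabla\rangle-\tfrac14|J_\mu X|^2 .$$
For odd $j>0$ put
$$\varphi_j(\xi)=c_j(\xi_1\cdots\xi_n)^{(j-1)/2}e^{-|\xi|^2/4},\qquad \xi\in\C^n,$$
with a constant $c_j>0$ to be fixed below. A direct computation in each plane $\R X_a+\R Y_a$ shows that $\varphi_j\circ R_\mu$ is an eigenfunction with eigenvalue $-jE(\mu)$. By left-invariance it follows that for $\mu'\in\CC$, $\gamma\in\g_1$ and $\chi\in\Sch(\R^\kappa)$ the function
\begin{equation}\label{basic}
e^{-itjE(\mu')}\,e^{i\mu'(U-\frac12[\gamma,X])}\,\varphi_j(R_{\mu'}(X-\gamma))\,(e^{it\Delta}\chi)(K_{\mu'}(X-\gamma))
\end{equation}
satisfies $\partial_tw=i\LL w$ pointwise.

Now fix $\mu\in\CC$ and put
$$Z=\nabla E(\mu)\in\g_2,\qquad \tau^s=\tau_{sZ}\quad(s\in\R).$$
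By homogeneity, $\mu(Z)=E(\mu)>0$. Let $\fr=\ker J_\mu$, identified with $\R^\kappa$ through $K_\mu$, let $\fs=\fr^\perp$, and put $G'=\fs\times\g_2$. We use the measure preserving polynomial coordinates
$$(X,U)=(x+y,\,u+\tfrac12[x,y]),\qquad (x,u)\in G',\ y\in\fr,$$
on $G$, and write $(\phi\otimes\chi)(x,u,y)=\phi(x,u)\chi(y)$. If $\kappa=0$, the variable $y$ is absent.

Let $\Am$ be the space of continuous rapidly decreasing functions on $G'$. For $\phi\in\Am$ set
$$\sigma(\phi)=\Big(\int_{G'}|\phi|^{1/2}\Big)^{1/2},\qquad\text{so that}\quad\sigma(c\phi)=|c|^{1/4}\sigma(\phi),\quad\|\phi\|_2\le\|\phi\|_\infty^{3/4}\sigma(\phi).$$
Let $\EE$ be the space of functions $f$ on $G$ whose $y$-derivatives of all orders are continuous and for which all the norms
$$\|f\|_{(M)}=\max_{|\alpha|\le M}\sup\,(1+|x|+|u|+|y|)^M|\partial_y^\alpha f|$$
are finite. Choose a real $\chi_0\in C_c^\infty((-1,1)^\kappa)$ with $\sum_{a\in\Z^\kappa}\chi_0(y-a)^2=1$, and put $\chi_\alpha(y)=e^{ib\cdot y}\chi_0(y-a)$ for $\alpha=(a,b)\in\Z^{2\kappa}$.

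\begin{lemma}\label{gabor}
{\rm(a)} There is an $M_0$ such that every $f\in\EE$ can be written as $f=\sum_\alpha f_\alpha\otimes\chi_\alpha$ with $f_\alpha\in\Am$ and
$$\sum_\alpha\|f_\alpha\|_\infty\le C\|f\|_{(M_0)},\qquad \sum_\alpha\sigma(f_\alpha)\le C\|f\|_{(M_0)}^{1/4}.$$

{\rm(b)} For $t\in\R$ we have $e^{it\Delta}\chi_\alpha=\sum_{\alpha'}c_{\alpha'}\chi_{\alpha'}$ with $\sum|c_{\alpha'}|^{1/4}\le C_t$, uniformly in $\alpha$.
\end{lemma}

\begin{proof}
Expanding $\chi\,\chi_0(\cdot-a)$ in a Fourier series gives $\chi=(2\pi)^{-\kappa}\sum\langle\chi,\chi_\alpha\rangle\chi_\alpha$. Part (a) follows by integration by parts. So does (b), because
$$e^{it\Delta}\chi_\alpha(y)=e^{ib\cdot y-it|b|^2}(e^{it\Delta}\chi_0)(y-a-2tb),$$
so that the coefficients decay rapidly in $|\alpha'-(a+2tb,b)|$.
\end{proof}

For $v\in\EE^N$ we denote by $\dist(v,\V)$ the distance from $v$ to $\V\cap\EE^N$ in the norm $\|\cdot\|_{(M_0)}$. Finally, for $v=(v_k)\in\Am^N$ and $\chi\in\Sch(\fr)$ we put
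$$[v]_\chi=(v_k\otimes e^{it_k\Delta}\chi)_{k=1}^N\in\EE^N .$$

\subsection{Travelling wave packets}
Let $\Gamma\subset\R$ be the group generated by $t_1,\dots,t_N$. By Dirichlet's approximation theorem there is a sequence of numbers $r\to\infty$ along which
\begin{equation}\label{dirichlet}
e^{isr^2E(\mu)}\to1\qquad\text{for every }s\in\Gamma .
\end{equation}
The parameter $r$ will always be taken from this sequence.

Let $j>0$ be odd, and let $\Lambda$ be the dilate of $\sqrt{4\pi}\,(\Z+i\Z)^n$ by a positive integer. Put
$$\Theta_j(\xi)=\sum_{\gamma\in\Lambda}e^{-\frac i2\operatorname{Im}(\bar\gamma\cdot\xi)}\varphi_j(\xi-\gamma).$$
Since $\operatorname{Im}(\bar\gamma\cdot\gamma')\in4\pi\Z$ on $\Lambda$, the function $|\Theta_j|$ is $\Lambda$-periodic. We take the integer so large that $\Theta_j\not\equiv0$, and choose $c_j$ so that $\sup|\Theta_j|=1$. Define functions from $G'$ to the closed unit disc $\D$ by
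$$\vt_{j,r}(x,u)=e^{ir^2\mu(u)}\Theta_j(rR_\mu x),\qquad \vt_{-j,r}=\overline{\vt_{j,r}} .$$
By \eqref{dirichlet},
\begin{equation}\label{inv}
\|\tau^s\vt_{j,r}-\vt_{j,r}\|_\infty\to0\qquad\text{for all }s\in\Gamma\text{ and all odd }j\in\Z .
\end{equation}

\begin{lemma}\label{packet}
Let $j\in\Z$ be odd.

{\rm(a)} There is a rotation invariant probability measure $P_j\ne\delta_0$ on $\D$ such that
$$\int_{G'}\Phi(\vt_{j,r})\,\psi\ \longrightarrow\ \int_\D\Phi\,dP_j\int_{G'}\psi\qquad\text{for all }\Phi\in C(\D),\ \psi\in L^1(G').$$

{\rm(b)} If $\phi\in\Am$ and $\chi\in\Sch(\fr)$, then $\dist\big([(\vt_{j,r}\,\tau^{jt_k}\phi)_k]_\chi,\V\big)\to0$.
\end{lemma}

\begin{proof}
(a) Let $P_j$ be the distribution of $e^{i\theta}|\Theta_{|j|}(\xi)|$ on $(\R/2\pi\Z)\times(\C^n/\Lambda)$. It suffices to consider $\Phi(\zeta)=\zeta^a\bar\zeta^b$. For $a\ne b$ use the Riemann--Lebesgue lemma in $u$, and for $a=b$ the periodicity of $|\Theta_{|j|}|$.

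(b) As $|\vt_{j,r}|\le1$, we may assume by density that
$$\phi(x,u)=\int\hat\phi(x,\nu)e^{i\nu(u)}d\nu,\qquad \hat\phi\in C_c^\infty(\fs\times\g_2^*).$$
Let $j>0$ and let $r$ be large. We multiply \eqref{basic}, taken at $\mu'=r^2\mu+\nu$, by $\hat\phi(\gamma,\nu)$, integrate in $\nu$, and sum over the $\gamma\in\fs$ with $rR_\mu\gamma\in\Lambda$. The sum is finite. The result $w_r(t)$ is a smooth function of $t$ with values in $\Sch(G)$ which satisfies the equation, so $w_r(t)=e^{it\LL}w_r(0)$.

Write $\delta=1/r$ and $\xi=r(x-\gamma)$. Then
$$U-\tfrac12[\gamma,X]=u-\tfrac12[\gamma,x]+\tfrac\delta2[\xi,y]=u+\tfrac\delta2[\xi,x+y],$$
and $\mu([\xi,y])=0$. Therefore
\begin{equation}\label{wr}
w_r(t)=e^{-itjr^2E(\mu)}\sum_\gamma e^{ir^2\mu(u-\frac12[\gamma,x])}\int e^{i\nu(u)}a_\delta(x,\xi,y,\nu)\,d\nu,
\end{equation}
where, with $\mu_\delta=\mu+\delta^2\nu$,
\begin{align*}
a_\delta={}&\hat\phi(x-\delta\xi,\nu)\exp\Big(\frac{i\delta}2\nu([\xi,x+y])-itj\,\frac{E(\mu_\delta)-E(\mu)}{\delta^2}\Big)\\
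&\times\varphi_j\big(R_{\mu_\delta}(\xi+y/\delta)\big)\,(e^{it\Delta}\chi)\big(K_{\mu_\delta}(\delta\xi+y)\big).
\end{align*}
Since $R_\mu y=0$, the linear map
$$(\xi,y)\mapsto\big(R_{\mu_\delta}(\xi+y/\delta),K_{\mu_\delta}(\delta\xi+y)\big)$$
depends smoothly on $(\delta,\nu)$ up to $\delta=0$, where it is the isomorphism $(\xi,y)\mapsto(R_\mu\xi,y)$. The difference quotient of $E$ is smooth up to $\delta=0$ as well. Hence $a_\delta=a_0+O(\delta)$ in the Schwartz space of the variables $(x,\xi,y,\nu)$, where
$$a_0=\hat\phi(x,\nu)\,e^{-itj\nu(Z)}\,\varphi_j(R_\mu\xi)\,e^{it\Delta}\chi(y).$$
In \eqref{wr} the point $\xi$ runs through a translate of a fixed lattice, and the phases do not involve $y$. So replacing $a_\delta$ by $a_0$ causes an error $O(\delta)$ in $\|\cdot\|_{(M_0)}$. In other words,
$$w_r(t)=e^{-itjr^2E(\mu)}(\vt_{j,r}\,\tau^{jt}\phi)\otimes e^{it\Delta}\chi+O(1/r).$$
Together with \eqref{dirichlet} this proves (b) for $j>0$. For $j<0$ use the solution $\overline{w_r(-t)}$, with $w_r$ built from $|j|$, $\bar\phi$ and $\bar\chi$.
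\end{proof}

\subsection{Riesz products}
This subsection involves only the times and not the group. Let $\hat\Gamma$ be the dual group of $\Gamma$, a torus, with an invariant metric. For $z\in\hat\Gamma$ let $e(z)\in\C^N$ be the column vector with entries $z(t_1),\dots,z(t_N)$. For functions of $\zeta\in\D^p$ we denote by $\E$ the mean value over $|\zeta_1|=\dots=|\zeta_p|=1$.

\begin{definition}
A \emph{control} with directions $z_1,\dots,z_p\in\hat\Gamma$ is a function
\begin{equation}\label{control}
H(\zeta)=\sum_{a=1}^p\Big(\zeta_a\,e(z_a)\,c_a+\bar\zeta_a\,e(z_a^{-1})\,c_a'\Big),\qquad\zeta\in\D^p,
\end{equation}
where $c_a$ and $c_a'$ are continuous functions of $\zeta_1,\dots,\zeta_{a-1}$ alone. If they are scalars, $H$ is a \emph{vector control}. If they are rows of length $N$, it is a \emph{matrix control}.
\end{definition}

A sum of controls in disjoint sets of variables is a control. If $H$ and $H'$ are matrix controls and the variables of $H'$ come after those of $H$, then
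\begin{equation}\label{prod}
(I+H')(I+H)-I=H+H'(I+H)
\end{equation}
is again a matrix control.

\begin{lemma}\label{riesz}
There is a matrix control $H^0$ with $\E\|I+H^0\|^{1/2}<1/2$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of all $v\in\C^N$ such that $\inf_h\E|v+h|^{1/2}=0$, where $h$ runs through the vector controls. This is a linear subspace. If $\mathcal K=\C^N$, then we obtain $H^0$ by treating the columns of $I$ separately. The vectors $v_l=(t_1^l,\dots,t_N^l)$, $0\le l<N$, form a basis. So it suffices to prove that $v_l\in\mathcal K$ under the assumption that $v_b\in\mathcal K$ for all $b<l$.

Let $z_\theta(s)=e^{i\theta s}$ and $\rho_a=\prod_{b\le a}(1+\operatorname{Re}\zeta_b)$, so that $\E\rho_p^{1/2}=(2\sqrt2/\pi)^p\to0$. Consider the vector control
$$h=\sum_{a=1}^p\rho_{a-1}\operatorname{Re}\big(\zeta_a\,l!\,(i\theta)^{-l}e(z_\theta)\big).$$
By Taylor's formula, $l!(i\theta)^{-l}e(z_\theta)=v_l+O(\theta)$ modulo the span of $v_0,\dots,v_{l-1}$. Hence, for fixed $p$,
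$$v_l+h=\rho_pv_l+O(\theta)+\sum_{b<l}\alpha_b(\zeta)v_b$$
with continuous functions $\alpha_b$. Choose first $p$ large and then $\theta>0$ small. Finally add to $h$ the terms $\alpha_bh_b$, $b<l$, where $h_b$ is a vector control in new variables for which $\E|v_b+h_b|^{1/2}$ is sufficiently small. This shows that $v_l\in\mathcal K$.
\end{proof}

Let $z_1^0,\dots,z_p^0$ be the directions of $H^0$. Write $H^0(\zeta;z_1,\dots,z_p)$ for the control with the same coefficients and the directions $z_1,\dots,z_p$. By continuity there is a $\delta_0>0$ such that
\begin{equation}\label{stable}
\E\sup\big\{\|I+H^0(\zeta;z_1,\dots,z_p)\|^{1/2}:\dist(z_a,z_a^0)<\delta_0\text{ for all }a\big\}\le1/2 .
\end{equation}
Choose a non-constant real trigonometric polynomial on $\hat\Gamma$ which has positive mean and is $\le0$ outside the open $\delta_0$-ball about the identity. Let $\pm s_1,\dots,\pm s_d\in\Gamma$, with $s_l>0$, be its non-zero frequencies. Suppose that none of the characters $z\mapsto z(s_l)$ is trivial on a subgroup of $\hat\Gamma$. Then the polynomial has positive mean over every coset of the closure of this subgroup. Consequently every coset of the subgroup meets every open ball of radius $\delta_0$.

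We now pass to the torus $\bT=\hat\Gamma^d$. For $\bz=(z_1,\dots,z_d)\in\bT$ and $q\in\Gamma^d$ write
$$\bz(q)=\prod_lz_l(q_l),\qquad \omega_l=z_l(2s_l),\qquad \bT^*=\{\bz:\omega_l\ne1\text{ for all }l\}.$$
An \emph{odd monomial} is an element $\bz^\bk=z_1^{k_1}\cdots z_d^{k_d}$ of $\hat\Gamma$ with $\bk\in\Z^d$ and $\sum k_l$ odd. The odd monomials contain a coset of the group generated by $z_1^2,\dots,z_d^2$. Therefore
\begin{equation}\label{dense}
\text{if }\bz\in\bT^*,\text{ then every open }\delta_0\text{-ball in }\hat\Gamma\text{ contains an odd monomial }\bz^\bk .
\end{equation}
A \emph{polynomial control} is a function $H(\zeta,\bz)$ of the form \eqref{control} whose directions are odd monomials $\bz^{\bk_a}$, and whose rows $c_a,c_a'$ are trigonometric polynomials in $\bz$ with coefficients depending continuously on $\zeta_1,\dots,\zeta_{a-1}$.

\begin{lemma}\label{global}
Let $F\in C_c^\infty(\bT^*)$ and $\ve>0$. There is a polynomial control $H$ such that the Fourier coefficients of
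$$W=FI+H=\sum_{q\in\Gamma^d}W_q(\zeta)\,\bz(q)$$
satisfy $\sum_q\big(\E\|W_q\|^{1/2}\big)^{1/2}<\ve$.
\end{lemma}

\begin{proof}
Fix $M>4\dim\bT$. By the decay of the Fourier coefficients of $C^M$-functions, it suffices to make $\E\|W\|_{C^M(\bT)}^{1/2}$ small.

By \eqref{stable} and \eqref{dense}, the support of $F$ is covered by finitely many open sets $O_\iota$ for which there are polynomial controls $H_\iota$ with $\E\sup_{O_\iota}\|I+H_\iota\|^{1/2}\le1/2$. Write $F=\sum F_\iota$ with $F_\iota\in C_c^\infty(O_\iota)$. Let $\Pi_\iota$ be the product of $k$ copies of $I+H_\iota$ in disjoint sets of variables. By \eqref{prod}, $\Pi_\iota-I$ is a polynomial control.

A $\bz$-derivative of $F_\iota\Pi_\iota$ of order at most $M$ is a sum of at most $(k+1)^M$ products supported in $O_\iota$. In each of them at least $k-M$ of the matrix factors are not differentiated. By independence,
$$\E\|F_\iota\Pi_\iota\|_{C^M}^{1/2}\le C(k+1)^M2^{-k}.$$
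Take $k$ large, and put $H=\sum\tilde F_\iota(\Pi_\iota-I)$, where the $\tilde F_\iota$ are trigonometric polynomials sufficiently close to the $F_\iota$ in $C^M$. Then $W=\sum F_\iota\Pi_\iota+\sum(\tilde F_\iota-F_\iota)(\Pi_\iota-I)$ is as required.
\end{proof}

Lemma \ref{global} gives nothing near the resonances $\omega_l=1$. The next lemma trades what remains there for differences of greater length with small coefficients.

\begin{lemma}\label{dip}
For every $\ve>0$ there is an $F\in C_c^\infty(\bT^*)$ such that
$$\prod_l(1-\omega_l)=F\prod_l(1-\omega_l)+\sum_\beta\lambda_\beta\,\bz(q_\beta)\prod_l\big(1-\omega_l^{\,j_{\beta l}}\big),$$
where the sum is countable, $q_\beta\in\Gamma^d$, the $j_{\beta l}$ are positive odd integers and $\sum|\lambda_\beta|^{1/4}<\ve$.
\end{lemma}

\begin{proof}
Let $J$ be large and odd. The Vandermonde system
$$\sum_{b=1}^6c_b\,((2b-1)J)^k=1,\qquad k=1,\dots,6,$$
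has a solution with $c_b=O(1/J)$. Expanding in $\theta$, where $\omega=e^{i\theta}$, we find that
$$1-\omega-\sum_bc_b\big(1-\omega^{(2b-1)J}\big)=(1-\omega)Q(\omega),$$
with a polynomial $Q$ which vanishes to order at least $6$ at $\omega=1$. Let $\psi$ be a smooth cut-off at scale $\delta$ which equals $1$ near $\omega=1$. Then $\|\psi Q\|_{C^5}=O(\delta)$, so the $k$-th Fourier coefficient of $\psi Q$ is $O(\delta(1+|k|)^{-5})$. With $F_0=(1-\psi)Q$ we obtain
$$1-\omega=(1-\omega)F_0(\omega)+R(\omega).$$
Here $R$ is a sum of terms $\lambda\,\omega^k(1-\omega^j)$ with $j>0$ odd, and $\ve'=\sum|\lambda|^{1/4}$ is as small as we wish if first $J$ is large and then $\delta$ is small.

Put $F=\prod F_0(\omega_l)$ and expand $\prod(1-\omega_l)-\prod((1-\omega_l)-R(\omega_l))$. This gives the identity, with $\sum|\lambda_\beta|^{1/4}\le(1+\ve')^d-1$.
\end{proof}

\subsection{The case when $\g$ is arbitrary}\label{general}
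Let $\bj=(j_1,\dots,j_d)$ consist of positive odd integers. We turn absolutely convergent Fourier series on $\bT$ into operators by means of the homomorphism
\begin{equation}\label{subst}
\bz(q)\mapsto\tau^{\bj\cdot q}.
\end{equation}
It takes $\prod(1-\omega_l)$ to
$$D_\bj=\prod_{l=1}^d(1-\tau^{2j_ls_l}).$$
If $\bz^\bk$ is an odd monomial, it takes $e(\bz^\bk)$ to $(\tau^{jt_1},\dots,\tau^{jt_N})$, where $j=\bj\cdot\bk$ is odd. These are the translations occurring in Lemma \ref{packet}. For $H=\sum H_q(\zeta)\bz(q)$, a map $S:G'\to\D^p$ and $v\in\Am^N$, we write
$$H(S,\tau)v=\sum_qH_q(S)\,\tau^{\bj\cdot q}v .$$

\begin{lemma}\label{transfer}
Let $H$ be a polynomial control in $p$ variables, $v\in\Am^N$, $\chi\in\Sch(\fr)$ and $\ve>0$. Let finitely many pairs $(\Phi,\psi)\in C(\D^p)\times L^1(G')$ be given. Then there is a continuous map $S:G'\to\D^p$ such that
$$\dist\big([H(S,\tau)v]_\chi,\V\big)<\ve,\qquad\text{and}\qquad\Big|\int\Phi(S)\,\psi-\E\Phi\int\psi\Big|<\ve\quad\text{for each pair.}$$
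\end{lemma}

\begin{proof}
Define continuous functions $\Sigma_b:\D^b\to\D$ by
$$\Sigma_0=0,\qquad \Sigma_b=\Sigma_{b-1}+(1-|\Sigma_{b-1}|)\,\eta_b .$$
Suppose that the $\eta_b$ are independent with distribution $P_j$. The increments of $\Sigma_b$ are orthogonal and $|\Sigma_b|\le1$, so the mean values of $(1-|\Sigma_b|)^2$ are summable. The distribution of $\Sigma_b$ is rotation invariant, and hence it converges weakly to the uniform measure on the unit circle.

Let $\bz^{\bk_a}$ be the directions of $H$ and put $j(a)=\bj\cdot\bk_a$. Substitute $\zeta_a=\Sigma_B(\eta_{a,1},\dots,\eta_{a,B})$. Then $H$ becomes a polynomial control in the lexicographically ordered variables $\eta_{a,b}$, the direction belonging to $\eta_{a,b}$ being $\bz^{\bk_a}$. If $B$ is large and the $\eta_{a,b}$ are independent with distributions $P_{j(a)}$, then the mean value of each $\Phi$ is as close to $\E\Phi$ as we wish. Fix such a $B$.

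We define $S$ by putting $\eta_{a,b}=\vt_{j(a),r_{a,b}}$. The numbers $r_{a,b}$ are chosen one after the other, each sufficiently large depending on the preceding ones. Continuous functions of the $\eta_{a,b}$ are uniform limits of sums of products of functions of one variable. So by Lemma \ref{packet}(a) the iterated limit of $\int\Phi(S)\psi$, with the last parameter tending to infinity first, is the mean value just mentioned times $\int\psi$. This gives the second assertion.

Next, $H(S,\tau)v$ is a finite sum of terms
$$\big(\vt_{j,r_{a,b}}\,c\,\tau^{jt_k}\phi\big)_k,\qquad j=\pm j(a),$$
where $\phi$ is a translate of a component of $v$, and $c$ is a fixed continuous function of the earlier $\vt$'s. By \eqref{inv}, $\|\tau^{jt_k}c-c\|_\infty$ is small if the earlier parameters are large. Up to a small error we may therefore replace $c\,\tau^{jt_k}\phi$ by $\tau^{jt_k}(c\phi)$. Since $c\phi\in\Am$, Lemma \ref{packet}(b) applies when $r_{a,b}$ is large, and the first assertion follows.
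\end{proof}

\begin{definition}
Let $\be_1,\dots,\be_N$ be the standard basis of $\C^N$. A \emph{dipole} with \emph{amplitude} $\phi\in\Am$ is a function of the form
$$D_\bj(\phi\otimes\chi_\alpha)\,\be_k,$$
with arbitrary $\bj$, $\alpha$ and $k$. A \emph{dipole series} is a countable sum $v$ of dipoles whose amplitudes $\phi_\beta$ satisfy
$$|v|_\infty:=\sum_\beta\|\phi_\beta\|_\infty<\infty,\qquad |v|_\sigma:=\sum_\beta\sigma(\phi_\beta)<\infty .$$
\end{definition}

These two numbers are attached to the series and not merely to its sum. A dipole series converges absolutely in $L^\infty$ and in $L^2$, and
\begin{equation}\label{conv}
\|v\|_\infty\le C|v|_\infty,\qquad\|v\|_2\le C|v|_\infty^{3/4}|v|_\sigma .
\end{equation}
The following proposition is the main step. It is essential that its constant does not depend on the dipole.

\begin{proposition}\label{step}
For every $\ve>0$ there is a constant $C_\ve$, depending only on $\ve$, $\kappa$ and the times, with the following property. For every dipole $g$ with amplitude $\phi$ there is an $h\in\V$ such that $g+h$ is the sum of a dipole series $v$ with
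$$|v|_\infty\le C_\ve\|\phi\|_\infty,\qquad|v|_\sigma\le\ve\,\sigma(\phi).$$
\end{proposition}

\begin{proof}
Let $0<\ve'<1$. Take $F$ from Lemma \ref{dip}, and then $H$ and $W$ from Lemma \ref{global}, both applied with $\ve'$. These depend only on $\ve'$ and the times.

Let $g=D_\bj(\phi\otimes\chi_\alpha)\be_k$ with $\phi\ne0$, and put $\chi=e^{-it_k\Delta}\chi_\alpha$. Then $g=D_\bj[\phi\be_k]_\chi$. Applying \eqref{subst} to the identity of Lemma \ref{dip}, we get
$$g=D_\bj[F(\tau)\phi\be_k]_\chi+v'.$$
Here $v'$ is a dipole series with the amplitudes $\lambda_\beta\tau^{\bj\cdot q_\beta}\phi$, because the products $j_lj_{\beta l}$ are odd. Thus $|v'|_\infty\le\|\phi\|_\infty$ and $|v'|_\sigma\le\ve'\sigma(\phi)$.

All but finitely many of the $W_q$ are independent of $\zeta$. Hence Lemma \ref{transfer} provides a map $S$ such that
\begin{equation}\label{small}
\sum_q\Big(\int\|W_q(S)\|^{1/2}\,|\tau^{\bj\cdot q}\phi|^{1/2}\Big)^{1/2}\le\ve'\sigma(\phi)
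\end{equation}
and
$$h_0:=[H(S,\tau)\phi\be_k]_\chi+f\in\V,$$
where $f\in\EE^N$ and $\|f\|_{(M_0)}$ is as small as we please. Put $h=D_\bj h_0\in\V$. Then
$$g+h=D_\bj[W(S,\tau)\phi\be_k]_\chi+D_\bj f+v'.$$

The $k'$-th component of the first term is
$$\sum_qD_\bj\Big(\big(W_q(S)_{k'k}\,\tau^{\bj\cdot q}\phi\big)\otimes e^{i(t_{k'}-t_k)\Delta}\chi_\alpha\Big).$$
By Lemma \ref{gabor}(b) and \eqref{small}, the first term is therefore a dipole series $v''$ with
$$|v''|_\infty\le C\sum_q\sup_\zeta\|W_q(\zeta)\|\,\|\phi\|_\infty,\qquad|v''|_\sigma\le C\ve'\sigma(\phi),$$
where $C$ depends only on $\kappa$ and the times. By Lemma \ref{gabor}(a), $D_\bj f$ is a dipole series $v'''$, and if $f$ is small enough, then $|v'''|_\infty\le\|\phi\|_\infty$ and $|v'''|_\sigma\le\ve'\sigma(\phi)$. It remains to take $\ve'$ small.
\end{proof}

We can now prove Theorem \ref{lusin}, with $u_l=2s_lZ$, that is, with $D=D_{(1,\dots,1)}$. By Lemma \ref{gabor}(a), $v_0=(Df_1,\dots,Df_N)$ is a dipole series.

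Fix a large number $B$. Every amplitude $\phi\ne0$ splits as $\phi=\phi^\flat+\phi^\sharp$, where
$$\phi^\flat=\phi\,\min\big(1,B\sigma(\phi)^2/|\phi|\big).$$
Both parts lie in $\Am$ and are dominated by $|\phi|$. Moreover $\|\phi^\flat\|_\infty\le B\sigma(\phi)^2$, and by Chebyshev's inequality $|\{\phi^\sharp\ne0\}|\le B^{-1/2}\sigma(\phi)$. Splitting all its amplitudes in this way, we write a dipole series as $v=v^\flat+v^\sharp$, where
\begin{equation}\label{split}
|v^\flat|_\infty\le B|v|_\sigma^2,\qquad|\{v^\sharp\ne0\}|\le2^{d+\kappa}B^{-1/2}|v|_\sigma .
\end{equation}

Suppose that the dipole series $v_\ell$ has been constructed. Apply Proposition \ref{step} with $\ve=1/2$ to every dipole of $v_\ell^\flat$, and add the results. This gives a dipole series $v_{\ell+1}$ with
$$|v_{\ell+1}|_\sigma\le\tfrac12|v_\ell|_\sigma,\qquad|v_{\ell+1}|_\infty\le C_{1/2}B|v_\ell|_\sigma^2 .$$
Since $\V$ is closed, \eqref{conv} shows that $v_{\ell+1}-v_\ell^\flat\in\V$. Consequently
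$$v_0-\sum_{\ell<L}v_\ell^\sharp-v_L\in\V\qquad\text{for all }L.$$
By \eqref{conv} again, $v_L\to0$ in $L^2$, and $\sum v_\ell^\sharp$ converges uniformly and in $L^2$. It follows that
$$v_0-\sum_{\ell\ge0}v_\ell^\sharp=(w(t_1),\dots,w(t_N))$$
for some solution $w$. The left-hand side is continuous. By \eqref{split}, the open set where it differs from $v_0$ has measure at most $2^{d+\kappa+1}B^{-1/2}|v_0|_\sigma$, and this is less than $\ve$ for large $B$. Theorems \ref{lusin} and \ref{main} are proved.

\begin{remark}\label{needD}
On $\mathbb H_1$, with $[V_1,V_2]=\partial_u$, the operator $-\LL$ has the spectrum $\{|\lambda|,3|\lambda|,\dots\}$ at central frequency $\lambda\ne0$. So $e^{iT\LL}$ is the identity at the frequencies $\lambda\in(2\pi/T)\Z\setminus\{0\}$. If $w(0)$ and $w(T)$ are integrable, it follows that
$$\sum_{k\in\Z}(w(T)-w(0))(x,u+kT)$$
does not depend on $u$. Hence $0$ and $f\in C_c^\infty(\mathbb H_1)$ can be interpolated at the times $0$ and $T$, outside sets of arbitrarily small measure, only if the periodization of $f$ is independent of $u$.
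\end{remark}

\subsection{The case when $\g$ is MW and $E$ is not piecewise linear}
Assume the hypothesis of Theorem \ref{full}, and choose $\CC$ within the component in question. Then $\kappa=0$ and $G'=G$ for every $\mu'\in\CC$. As $E$ is real analytic and homogeneous on the component, there are $\mu\in\CC$ and $\nu\in\g_2^*$ with $\partial_\nu^2E(\mu)\ne0$.

We now admit the dipoles belonging to all $\mu'\in\CC$, and in addition the \emph{monopoles} $\phi\be_k$, $\phi\in\Am$. The constant in Proposition \ref{step} does not depend on $\mu'$. It is therefore enough to prove that proposition for a monopole $g$, allowing monopoles in the series $v$. The iteration of Subsection \ref{general} then applies to $v_0=(f_1,\dots,f_N)$ without change.

Let $\phi\neq0$, and let $\rho(\theta)=\sum_{|q|\le Q}\rho_qe^{iq\theta}$, $\rho_0=1$, be a Fej\'er kernel for which the mean value of $\rho^{1/2}$ is less than $(\ve/3)^2$. For $r>0$ put $\phi_q=e^{iqr\nu(u)}\phi$. Then
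\begin{equation}\label{fejer}
\phi=\rho(r\nu(u))\,\phi-\sum_{0<|q|\le Q}\rho_q\phi_q,
\end{equation}
and $\sigma(\rho(r\nu(u))\phi)\le\frac\ve3\sigma(\phi)$ for large $r$.

Let $D^{\mu'}$ be the operator $D_{(1,\dots,1)}$ formed with $Z(\mu')=\nabla E(\mu')$. Since all $s_l$ are positive,
$$D^{\mu'}=1+\sum_sd_s\,\tau_{sZ(\mu')},$$
where $s$ runs through a finite set of positive numbers, and neither this set nor the $d_s$ depend on $\mu'$. Exponentials are linearly independent, so we can fix finitely many $\theta\in\R$ and $c_\theta\in\C$ such that
$$\sum_\theta c_\theta=1,\qquad\sum_\theta c_\theta e^{-is\theta}=0\quad\text{for all these }s.$$
Let $0<|q|\le Q$. The function $h\mapsto\nu(Z(\mu+h\nu))$ has non-zero derivative at $0$. Hence for large $r$ there are points $\mu_\theta\in\CC$, tending to $\mu$ as $r\to\infty$, with
$$qr\,\nu(Z(\mu_\theta))=qr\,\nu(Z(\mu))+\theta .$$
For these points,
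$$\sum_\theta c_\theta D^{\mu_\theta}\phi_q-\phi_q=\sum_sd_s\,e^{iqr\nu(u-sZ(\mu))}\sum_\theta c_\theta e^{-is\theta}\,\tau_{sZ(\mu_\theta)}\phi,$$
and the right-hand side tends to $0$ in every norm $\|\cdot\|_{(M)}$ as $r\to\infty$.

Insert this into \eqref{fejer}. For large $r$ we find that $\phi\be_k$ is the sum of two finite series. The first consists of monopoles and satisfies $|\cdot|_\infty\le C'\|\phi\|_\infty$ and $|\cdot|_\sigma\le\frac{2\ve}3\sigma(\phi)$. The second consists of dipoles and satisfies $|\cdot|_\infty\le C'\|\phi\|_\infty$ and $|\cdot|_\sigma\le C'\sigma(\phi)$. Here $C'$ depends only on $\ve$ and the times. Applying Proposition \ref{step} with $\ve/(3C')$ to these dipoles, we obtain the required statement for monopoles. This proves Theorem \ref{full}.

\subsection{The case when $A$ is degenerate or indefinite}
It remains to prove Corollary \ref{LA}.

(a) Reversing time if necessary, we may assume that $A\ge0$. Then $L_A=\sum W_a^2$ for a basis $(W_a)$ of the range $\fa$ of $A$. Let $G_A=\exp(\fa+[\fa,\fa])$. A Malcev basis through its Lie algebra identifies $G$, as a measure space, with $\R^k\times G_A$, the fibres being the left cosets of $G_A$. The operator $e^{itL_A}$ acts in the second variable only. If $\fa$ is abelian, apply Remark \ref{dyn} on almost every fibre. If it is not, multiply the solution on $G_A$ given by Theorem \ref{main} by a non-zero function in $C_c(\R^k)$.

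(b) By (a), only the case $\det A<0$ is left. Let $T\ne0$. By the formulas of M\"uller and Ricci \cite{MR}, recalled in \cite[\S2.2.1]{LM}, $e^{iTL_A}$ is the convolution with a kernel whose partial Fourier transform in the central variable has modulus $c|\lambda|/\sinh(c'|\lambda|)$, where $c,c'>0$. This is integrable in $\lambda$, so the kernel is bounded. Hence $1_\Omega e^{iTL_A}1_\Omega$ is a Hilbert--Schmidt operator whenever $|\Omega|<\infty$.

We conclude with the argument of \cite{AB}. Suppose that $f\ne0$ and $e^{iTL_A}f$ are supported in a set $\Omega_0$ of finite measure. Choose distinct central elements $v_k$ tending to $0$ so fast that $\Omega=\bigcup_k\Omega_0v_k$ has finite measure. The functions $\tau_{v_k}f$ are linearly independent, as one sees by taking the Fourier transform in the central variable. The operator $1_\Omega e^{iTL_A}1_\Omega$ is isometric on their span, and this contradicts its compactness. The proof of Corollary \ref{LA} is complete.

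\end{document}
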